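\documentclass[aps,prl,twocolumn,superscriptaddress,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}
\begin{document}

\title{Optimal Single-Temperature Quantum Engines at Any Driving Speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum engine that has one heat bath and is fueled by an unread measurement is optimized over all finite working substances, all bare measurements, and work strokes of any speed. Only the inverse temperature $\beta$, the efficiency $\eta$ and the width $\Delta$ of the measured part of the spectrum are prescribed. If the second work stroke undoes the first, the work per cycle is at most $\eta\Delta\tanh[(1-\eta)\beta\Delta/4]$, and an adiabatic engine attains this value. Unrestricted strokes raise the maximum by a factor that tends to two at high efficiency. For projective and Gaussian measurements their optimum is obtained exactly at every efficiency. The results are illustrated by a spin and by a register of degenerate two-level systems.
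\end{abstract}

\maketitle

An engine is judged by the work it delivers in a cycle and by the fraction of its fuel that this work represents. The two figures usually compete. For engines running between two heat baths, the competition is expressed by general inequalities that force the power to vanish at the Carnot efficiency~\cite{shiraishi}. In quantum mechanics a measurement can also serve as fuel, because it changes the energy of the measured system~\cite{erez,elouard}. No hot temperature then enters, and Carnot's argument only requires the efficiency not to exceed one.

Yi, Talkner and Kim~\cite{yi} showed that such an engine needs no feedback. Their cycle consists of an adiabatic compression, an unread measurement, an adiabatic expansion and a thermalization. They proved that it delivers work, and they expected finite driving speeds to lower its efficiency. The cycle was subsequently analyzed for an oscillator at finite speed~\cite{ding}, and for coupled and multilevel systems~\cite{dasghosh,anka}. For particular spin systems, fast driving turned out to be beneficial~\cite{lin,purkait}, and numerical results for a qubit cycle indicated that the work vanishes as the efficiency approaches one~\cite{makouri}. Most recently, Das {\it et al.}~\cite{das} maximized the work of a qubit over measurements, with mutually inverse work strokes, and found regimes in which nonadiabatic operation is superior. These results concern either given working substances or adiabatic strokes. A general result is due to Koshihara and Yuasa~\cite{koshihara}: a bare measurement that produces no entropy leaves the state unchanged, so that a steady engine cannot dispense with the bath. It does not say how much work a given amount of waste heat allows.

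In this Letter, we determine how much work any engine of this kind can deliver at a given efficiency. The answer depends on how the two work strokes are related. When the second undoes the first, no engine at any speed outperforms the best adiabatic one. When it is chosen freely, the work can be increased, at high efficiency by a factor of two and no more.

The working substance has an arbitrary finite dimension. It starts in the state $\rho_0=e^{-\beta H_i}/Z$, with $\beta^{-1}=k_BT$, and passes through the strokes
\begin{equation}
\rho_0 \overset{U}{\Longrightarrow} \rho \overset{\rm QM}{\Longrightarrow} \sigma
\overset{V}{\Longrightarrow} V\sigma V^\dagger \overset{\rm T}{\Longrightarrow} \rho_0\:.
\label{cycle}
\end{equation}

{\it Work strokes}: The Hamiltonian is driven from $H_i$ to $H_f$ before the measurement, and back to $H_i$ after it. The resulting unitary operators $U$ and $V$ are arbitrary, and $\rho=U\rho_0U^\dagger$. Degeneracies and level crossings are allowed.

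{\it Quantum measurement}: The post-measurement state is
\begin{equation}
\sigma=\Phi(\rho)=\sum_\alpha M_\alpha\rho M_\alpha\:,
\label{Phi}
\end{equation}
with $M_\alpha\geq0$ and $\sum_\alpha M_\alpha^2=\openone$. The sum may be an integral. Such measurements are called bare~\cite{wiseman,koshihara}, and both examples of Ref.~\cite{yi} use them. That reference admits all hermitian $M_\alpha$. We require positivity in order to exclude concealed control pulses, such as a spin flip, which change the energy without producing entropy.

With $\langle X,Y\rangle=\Tr X^\dagger Y$ and the corresponding norm, $\Phi$ is self-adjoint and satisfies $0\leq\Phi\leq1$. Indeed, $\langle X,\Phi(X)\rangle=\sum_\alpha\|M_\alpha^{1/2}XM_\alpha^{1/2}\|^2$, and
\begin{equation}
{\cal E}(X)\equiv\|X\|^2-\langle X,\Phi(X)\rangle=\frac12\sum_\alpha\|[M_\alpha,X]\|^2 .
\label{E}
\end{equation}

An energy scale must be fixed, since otherwise the work is unbounded. We write $H_f=H+H'$, where $H'$ commutes with all $M_\alpha$, and denote by $\Delta$ the difference between the largest and the smallest eigenvalue of $H$. One may always take $H=H_f$. The splitting allows one to leave out parts of the working substance that are not measured. No restriction is placed on $H_i$.

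{\it Heat, work and efficiency}: As in Ref.~\cite{yi}, energies are counted as positive when they enter the working substance. The measurement supplies $Q_M=\Tr H(\sigma-\rho)$, and the thermalization T supplies $Q_T=\Tr H_i(\rho_0-V\sigma V^\dagger)$. The work output is $-W=Q_M+Q_T$, and $\eta=-W/Q_M$. We consider $Q_M>0$ and $\eta>0$, and introduce
\begin{equation}
\delta=\frac{Q_M}{\Delta}\:,\quad x=(1-\eta)\beta\Delta\:,\quad \Lambda=-\beta Q_T\:.
\end{equation}
In these variables
\begin{equation}
-W=\eta\Delta\,\delta\:,\qquad \Lambda=x\,\delta\:.
\label{red}
\end{equation}
The task is therefore to find the least waste heat $\Lambda$ compatible with a given $\delta$. With $\bar\rho=V^\dagger\rho_0V$ one has
\begin{equation}
\Lambda=\Tr\rho\ln\rho-\Tr\sigma\ln\bar\rho=\Delta S+D(\sigma\|\bar\rho)\geq\Delta S\:.
\label{Lam}
\end{equation}
Here $\Delta S=S(\sigma)-S(\rho)$ is the gain of von Neumann entropy and $D$ the relative entropy. The inequality is the usual free energy bound~\cite{erez}.

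Up to a constant, $H=\int_0^\Delta de\,P_e$, where $P_e$ projects onto the levels lying more than $e$ above the lowest one. Hence at least one spectral projector $P$ of $H$ obeys
\begin{equation}
\Tr P(\sigma-\rho)\geq\delta\:.
\label{P}
\end{equation}
Because $\rho$ has full rank, $\delta<1$. We put $s=\openone-2P$ and split every operator into an even and an odd part, $X_{e,o}=(X\pm sXs)/2$. Even operators are orthogonal to odd ones.

{\it Disturbance of the state}: We first need an estimate in the spirit of the gentle measurement lemma~\cite{winter}. Let $u=\sqrt\rho$. The polarized form of Eq.~(\ref{E}) and the identity $[M_\alpha,\rho]=\{u,[M_\alpha,u]\}$ turn Eq.~(\ref{P}) into
\begin{equation}
\delta\leq\frac12\langle s,\rho-\Phi(\rho)\rangle=\frac12\sum_\alpha\langle G_\alpha,[M_\alpha,u]\rangle\:,
\label{dG}
\end{equation}
where $G_\alpha=\frac12\{u,[M_\alpha,s]\}=\{u,M_{\alpha,o}s\}$. The odd part of $G_\alpha$ is $[M_{\alpha,o},su_e]$, which is also the odd part of $[M_\alpha,su_e]$. The even part of $G_\alpha$ is $-[M_{\alpha,o},u_o]s$, which has the same norm as the even part of $[M_\alpha,u_o]$. Therefore
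\begin{equation}
\frac12\sum_\alpha\|G_\alpha\|^2\leq{\cal E}(su_e)+{\cal E}(u_o)\leq\|u_e\|^2+\|u_o\|^2=1\:.
\end{equation}
The Cauchy-Schwarz inequality, applied to Eq.~(\ref{dG}), yields
\begin{equation}
{\cal E}(u)\geq\delta^2\:.
\label{gentle}
\end{equation}

{\it Mutually inverse strokes}: We begin with the case $\bar\rho=\rho$, in which $V$ would restore $\rho_0$ if the measurement were omitted. It comprises the adiabatic cycle of Ref.~\cite{yi}, sudden quenches, and all strokes with $V=U^\dagger$ as in Ref.~\cite{das}.

Let $p_n$ be the eigenvalues of $\rho$ and $\Pi_n$ the corresponding rank-one projectors. The transition matrix $T_{m,n}=\Tr\Pi_m\Phi(\Pi_n)$ is symmetric and doubly stochastic. For any function $f$ we define
\begin{equation}
\av{f(z)}=\sum_{m,n}T_{m,n}\sqrt{p_mp_n}\,f\Big(\frac12\ln\frac{p_n}{p_m}\Big)\:.
\label{avdef}
\end{equation}
Equation~(\ref{Lam}) reads $\Lambda=\sum_{m,n}T_{m,n}p_n\ln(p_n/p_m)$. Symmetrizing in $m$ and $n$, one finds
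\begin{equation}
\Lambda=\av{2z\sinh z}\:,\qquad\av{\cosh z}=1\:.
\label{mom}
\end{equation}
Moreover, $\av{1}=1-{\cal E}(u)$, and for all real $k$
\begin{equation}
\av{\cos kz}=\big\langle\rho^{(1+ik)/2},\Phi(\rho^{(1+ik)/2})\big\rangle\geq0\:.
\label{pd}
\end{equation}

To exploit these constraints we set $z_0=2\artanh\delta$ and $a=2(1+z_0\coth z_0)$, and consider the even function
\begin{equation}
\begin{split}
F(z)&=2\int_z^{z_0}dy\,(z_0\coth z_0-y\coth y)\sinh y\\
&=2z\sinh z-a(\cosh z-1)+F(0)\:.
\end{split}
\label{F}
\end{equation}
The partial fraction expansion of $\coth y$ and the product expansion of $\sinh y$ show that the integrand equals $y(z_0^2-y^2)h(y^2)$, where
\begin{equation}
h(y^2)=\sum_{k\geq1}\frac{2}{z_0^2+k^2\pi^2}\prod_{j\geq1,\,j\neq k}\Big(1+\frac{y^2}{j^2\pi^2}\Big)
\end{equation}
is positive and increasing. A change of variable gives
\begin{equation}
F(z)=(z_0^2-z^2)^2\int_0^1dv\,v\,h\big((1-v)z_0^2+vz^2\big)\:.
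\end{equation}
Thus $F(0)>0$, and since the last integral grows with $z^2$,
\begin{equation}
F(z)\geq F(0)\Big(1-\frac{z^2}{z_0^2}\Big)^2\geq F(0)\cos^2\frac{\pi z}{2z_0}\:.
\label{Fcos}
\end{equation}
The second inequality is evident for $|z|\geq\sqrt2z_0$. For smaller $|z|$ it follows from $\cos(\pi\xi/2)=(1-\xi^2)\prod_{k\geq1}[1-\xi^2/(2k+1)^2]$, in which all factors after the first lie between $0$ and $1$.

Equations~(\ref{pd}) and (\ref{Fcos}) imply $\av{F}\geq F(0)\av{1}/2$. With Eqs.~(\ref{mom}) and (\ref{F}) this becomes $\Lambda\geq a{\cal E}(u)-F(0)[1-{\cal E}(u)]/2$. By Eq.~(\ref{gentle}), ${\cal E}(u)$ may be replaced by $\delta^2$. Finally, $F(z_0)=0$ gives $F(0)(1-\delta^2)=2a\delta^2-4z_0\delta$, so that
\begin{equation}
\Lambda\geq4\delta\artanh\delta\:.
\label{Lrev}
\end{equation}
The right-hand side is known in classical statistics as the least symmetrized relative entropy at total variation distance $\delta$~\cite{gilardoni}. Inserting Eq.~(\ref{red}), we arrive at our first result. Every engine with $\bar\rho=\rho$ obeys
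\begin{equation}
-W\leq\eta\Delta\tanh\frac{(1-\eta)\beta\Delta}{4}\:.
\label{R1}
\end{equation}
An adiabatic engine that attains this bound is given below. The advantage of fast driving found in Ref.~\cite{das} for projective measurements thus disappears when the comparison is made with the best adiabatic engine of the same efficiency and width $\Delta$.

{\it Time-reversed strokes}: Running the first protocol backwards at finite speed does not in general produce $V=U^\dagger$. Suppose that the Hamiltonian commutes at all times with an antiunitary operator $\Theta$, with $\Theta^2=\pm\openone$, and that the map $\vartheta(X)=\Theta X\Theta^{-1}$ commutes with $\Phi$. The backward protocol then generates $V=\Theta U^\dagger\Theta^{-1}$, whence $\bar\rho=\vartheta(\rho)$.

On hermitian operators $\vartheta$ is an orthogonal involution. The matrix $T_{m,n}=\Tr\vartheta(\Pi_m)\Phi(\Pi_n)$ is therefore again symmetric and doubly stochastic, and Eq.~(\ref{mom}) holds with this matrix in Eq.~(\ref{avdef}). The Cauchy-Schwarz inequality for the positive form $\Phi$ gives
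\begin{equation}
\av{1}=\langle\vartheta(u),\Phi(u)\rangle\leq\langle u,\Phi(u)\rangle\leq1-\delta^2\:.
\end{equation}
Because $2z\sinh z\geq4(\cosh z-1)$, it follows that $\Lambda\geq4\delta^2$, or
\begin{equation}
-W\leq\frac14\beta\Delta^2\eta(1-\eta)\:.
\label{R2}
\end{equation}
This agrees with Eq.~(\ref{R1}) up to terms of third order in $x$. At high efficiency, time-symmetric driving cannot improve on the best adiabatic engine to leading order, whatever its speed.

{\it Entropy produced by the measurement}: For unrelated strokes, we bound $\Lambda$ through $\Delta S$. For projective measurements, $\Delta S=D(\rho\|\sigma)$, and Pinsker's inequality applies, as was used in Ref.~\cite{janzing}. For bare measurements even $\Delta S\geq D(\rho\|\sigma)$ fails. Take three distinct angles $\phi_k\in[0,\pi/2]$, the operators $M_1={\rm diag}(\cos\phi_k)$ and $M_2={\rm diag}(\sin\phi_k)$, and the pure state $(1,1,1)/\sqrt3$. Since a line meets a circle in at most two points, this state lies outside the support of $\sigma$, and $D(\rho\|\sigma)$ is infinite. We use instead a noncommutative version of the variational expression of Donsker and Varadhan~\cite{dv}.

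Let $\omega>0$ be any operator and $A=\Phi(\omega)$. The positive solution of $g\omega g=A$ is the geometric mean~\cite{pusz}
\begin{equation}
g=\omega^{-1/2}\big(\omega^{1/2}A\,\omega^{1/2}\big)^{1/2}\omega^{-1/2}\:.
\label{g}
\end{equation}
We claim that the map ${\cal G}(X)=gXg$ satisfies $\Phi\leq{\cal G}$. For arbitrary $X$ and $X'$,
\begin{equation}
\langle X,\Phi(X')\rangle=\sum_\alpha\langle\omega^{\frac12}M_\alpha X\omega^{-\frac12},\omega^{-\frac12}X'M_\alpha\omega^{\frac12}\rangle\:,
\end{equation}
and consequently
\begin{equation}
|\langle X,\Phi(X')\rangle|^2\leq\Tr(X^\dagger AX\omega^{-1})\Tr(X'^\dagger\omega^{-1}X'A)\:.
\label{CS}
\end{equation}
Let $X\neq0$ solve the generalized eigenvalue problem $\Phi(X)=\lambda{\cal G}(X)$, and choose $X'=\omega gX\omega^{-1}g^{-1}$. Both traces in Eq.~(\ref{CS}) then have the same value $t>0$, while $\langle X,\Phi(X')\rangle=\lambda t$. Hence $\lambda\leq1$, which proves the claim.

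From $0\leq\Phi\leq{\cal G}$ one obtains $\Phi{\cal G}^{-1}\Phi\leq\Phi\leq1$. The positive operator $Y=\Phi(\sqrt\sigma)$ therefore obeys $\Tr(Yg^{-1})^2\leq\Tr\sigma=1$. The Golden-Thompson inequality, in the form $\Tr e^{2(B+C)}\leq\Tr(e^Be^C)^2$ for hermitian $B$ and $C$~\cite{bhatia}, then gives
\begin{equation}
\Tr e^{2\ln Y-2\ln g}\leq1\:.
\label{GT}
\end{equation}
On the other hand, the operator Jensen inequality $\Phi(\ln X)\leq\ln\Phi(X)$, valid for $X>0$~\cite{choi}, implies
\begin{equation}
\Delta S=\Tr\rho\,[\ln\rho-2\Phi(\ln\sqrt\sigma)]\geq\Tr\rho\,(\ln\rho-2\ln Y)\:.
\label{Jen}
\end{equation}
The Gibbs variational principle, $\Tr\rho(\ln\rho-B)\geq-\ln\Tr e^B$, combines Eqs.~(\ref{GT}) and (\ref{Jen}) into
\begin{equation}
\Delta S\geq-2\Tr\rho\ln g\:.
\label{DV}
\end{equation}

The square root and the logarithm are operator monotone and operator concave~\cite{bhatia}. At fixed $\omega$, the function $2\Tr\rho\ln g$ is thus concave in $A$ and lies below its tangent at $A=c\openone$, where $g=\sqrt c\,\omega^{-1/2}$. We evaluate the tangent in the eigenbasis of $\omega$. By $g\omega g=A$, a variation $dA$ causes $dg_{jk}=dA_{jk}/[\sqrt c(\sqrt{\omega_j}+\sqrt{\omega_k})]$. Multiplication by the divided difference of the logarithm gives $2(d\ln g)_{jk}=\kappa_{jk}\,dA_{jk}/c$, where
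\begin{equation}
\kappa_{jk}=\sqrt{\omega_j\omega_k}\,\frac{\ln\omega_j-\ln\omega_k}{\omega_j-\omega_k}\:,
\end{equation}
and $\kappa_{jk}=1$ if $\omega_j=\omega_k$. With $\tilde\rho_{jk}=\kappa_{jk}\rho_{jk}$ we get
\begin{equation}
2\Tr\rho\ln g\leq\ln c-\Tr\rho\ln\omega+c^{-1}\Tr\tilde\rho A-1\:.
\end{equation}

We now take $\omega=e^{-\theta P}$ with $\theta>0$. Then
\begin{equation}
\tilde\rho=\frac{1+\kappa}2\rho+\frac{1-\kappa}2s\rho s\:,\qquad\kappa=\frac{\theta/2}{\sinh(\theta/2)}\:,
\label{rt}
\end{equation}
is a density matrix. The choice $c=\Tr\tilde\rho A$ leads to
\begin{equation}
\Delta S\geq-\theta\Tr P\rho-\ln\big(1-r+re^{-\theta}\big)\:,
\label{ent}
\end{equation}
where $r=\Tr P\Phi(\tilde\rho)$. Because $\sinh y\leq ye^{y^2/6}$, we have $1-\kappa\leq\theta^2/24$ and hence $r\geq\Tr P\sigma-\theta^2/48$. Hoeffding's lemma~\cite{hoeffding} bounds the logarithm from above by $-\theta r+\theta^2/8$. With Eq.~(\ref{P}) this gives $\delta\leq\Delta S/\theta+\theta/8+\theta^2/48$, and $\theta=\sqrt{8\Delta S}$ yields
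\begin{equation}
\frac{Q_M}{\Delta}\leq\sqrt{\frac{\Delta S}{2}}+\frac{\Delta S}{6}\:.
\label{pinsker}
\end{equation}
This holds for every bare measurement and, by continuity, for every state $\rho$. It is a quantitative form of the theorem of Ref.~\cite{koshihara}.

{\it Arbitrary strokes}: Equations~(\ref{red}), (\ref{Lam}) and (\ref{pinsker}) give $\delta(1-x/6)\leq\sqrt{x\delta/2}$. Our second result is that, for $x<6$, every cycle (\ref{cycle}) obeys
\begin{equation}
-W\leq\frac{\beta\Delta^2\eta(1-\eta)}{2\,[1-(1-\eta)\beta\Delta/6]^2}\:.
\label{R3}
\end{equation}
The examples below show that the constant $2$ cannot be increased.

In two broad situations the optimum can be found exactly for all $x$. Let $p=1-\Tr P\rho$ and $q=1-\Tr P\sigma$, so that $p-q\geq\delta$, and let
\begin{equation}
K(p,q)=p\ln\frac pq+(1-p)\ln\frac{1-p}{1-q}\:.
\end{equation}

(i) The measurement is any bare one, and $\rho$ commutes with $H$, as it does for $H=H_f$ after an adiabatic first stroke. Then $\tilde\rho=\rho$, and maximizing Eq.~(\ref{ent}) over $\theta$ gives $\Delta S\geq K(p,q)$.

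(ii) Both strokes are arbitrary, and $\Phi$ is a mixture of maps $\Psi^\dagger\Psi$, where each $\Psi$ is a unital channel. Buscemi, Das and Wilde~\cite{bdw} proved that $S(\Psi(\rho))-S(\rho)\geq D(\rho\|\Psi^\dagger\Psi(\rho))$. Since $\Psi^\dagger$ cannot lower the entropy, $S$ is concave and $D$ is convex, $\Delta S\geq D(\rho\|\sigma)\geq K(p,q)$ follows. This class contains all projective measurements, for which $\Psi=\Phi$. It contains all Gaussian measurements, for which $\Psi$ is the same measurement with twice the variance. It also contains every bare measurement of a qubit. If $M_\alpha$ has the eigenvalues $m_\alpha,m_\alpha'$ and the axis ${\bf n}_\alpha$, the Bloch vector is multiplied by $\sum_\alpha[m_\alpha m_\alpha'+\frac12(m_\alpha-m_\alpha')^2{\bf n}_\alpha{\bf n}_\alpha^{\rm T}]$, which is a mixture of the identity and projective measurements.

In both situations $K(p,q)\geq K(q+\delta,q)$, and therefore
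\begin{equation}
\Lambda\geq L(\delta)\equiv\min_{0<q<1-\delta}K(q+\delta,q)\:.
\label{L}
\end{equation}
The function $L$ is the one that appears in the optimal form of Pinsker's inequality~\cite{fedotov}, and $L(\delta)\geq2\delta^2$. Our third result is that, in the situations (i) and (ii), the work is limited by
\begin{equation}
L\Big(\frac{-W}{\eta\Delta}\Big)\leq\frac{1-\eta}{\eta}\,\beta(-W)\:,
\label{R4}
\end{equation}
and that equality can be approached arbitrarily closely, as shown below. In particular, $-W\leq\beta\Delta^2\eta(1-\eta)/2$.

If the efficiency is left free, the largest value of $-\beta W=\beta\Delta\delta-\Lambda$ is the maximum of $\beta\Delta(p-q)-K(p,q)$. Maximizing first over $p$ leaves $\ln(1-q+qe^{\beta\Delta})-\beta\Delta q$, and maximizing over $q$ gives
\begin{equation}
\sup(-W)=k_BT\,(y-1-\ln y)\:,\quad y=\frac{\beta\Delta}{1-e^{-\beta\Delta}}\:.
\label{Wmax}
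\end{equation}
This behaves as $\beta\Delta^2/8$ at high temperatures and tends to $\Delta$ at low temperatures.

{\it Several measurements per cycle}: Equation~(\ref{R3}) is not tied to four strokes. Consider a periodic process with $J$ bare measurements, each of width at most $\Delta$, separated by arbitrary driving and by any contact with the bath that respects the Clausius inequality. The thermalization need not be complete. Periodicity requires $\sum_j\Delta S_j\leq\Lambda$. The right-hand side of Eq.~(\ref{pinsker}) is concave and increasing, so this equation holds with $Q_M/J$ and $\Lambda/J$ in place of $Q_M$ and $\Delta S$. Hence Eq.~(\ref{R3}) bounds the work per measurement.

Without a bath, and without assuming periodicity, a working substance of dimension $d$ has $\sum_j\Delta S_j\leq\ln d$. The total energy supplied by $J$ measurements is then at most $\Delta[\sqrt{(J/2)\ln d}+(\ln d)/6]$. The no-go theorem of Ref.~\cite{koshihara} thereby acquires a rate: the energy gained per measurement decays at least as fast as $J^{-1/2}$.

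{\it Examples.} The first example is a spin $1/2$. In the adiabatic cycle of Ref.~\cite{yi}, the field is raised from $B_0$ to $B_1$ and a transverse spin component is measured. There $\Delta=2\mu_BB_1$ and $x=2\beta\mu_BB_0$, and the work found in that reference takes the form
\begin{equation}
-W=\frac12\eta\Delta\tanh\frac x2\:.
\label{spin}
\end{equation}
It approaches the bound (\ref{R1}) for small $x$, and reaches half of it for large $x$.

Now let the Bloch vector of $\rho$ have the length $b$, and tilt the axis of a projective measurement from it by an angle $\phi$. Orient $H_f$ so that the resulting displacement of the Bloch vector, of length $b\sin\phi$, points toward the excited state. Choose $V$ to turn the remaining vector, of length $b\cos\phi$, toward the ground state of $H_i$. Then $\delta=(b/2)\sin\phi$ and $\Lambda=b(1-\cos\phi)\artanh b$, so that
\begin{equation}
\frac\delta x=\frac{b}{2\artanh b}\cos^2\frac\phi2\:.
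\end{equation}
For small $b$ and $\phi$, both $x\to0$ and $\delta/x\to1/2$. A single spin thus saturates Eq.~(\ref{R3}) asymptotically.

The second example is a register of $N$ units, each with $d$ states. Of these, $qd$ form a ground level and the others an excited level with projector $P_k$, where $k=1,\dots,N$ labels the units. Highly degenerate two-level spectra are familiar from other optimization problems~\cite{correa}. We fix $0<\delta<1-q$ and take $H_i=\sum_k\epsilon_kP_k$ with
\begin{equation}
\beta\epsilon_k=\ln\frac{p_k(1-q)}{q(1-p_k)}\:,\qquad p_k=q+\frac{k\delta}N\:.
\end{equation}
In equilibrium, the ground level of unit $k$ is occupied with the probability $p_k$.

The first stroke changes $\epsilon_N$ to $\Delta$. Unit $N$ is then measured projectively in the Fourier transform of its energy basis, so that we may take $H=\Delta P_N$. The measurement leaves this unit maximally mixed, with ground level population $p_0=q$, and supplies $Q_M=\Delta\delta$. The second stroke restores $\epsilon_N$ and shifts the states of the units cyclically, $k\to k+1$ and $N\to1$. Such a shift is a standard way of approaching reversibility~\cite{skrzypczyk,reeb}, and a suitable interaction generates it in any prescribed time. Afterwards, the excited level of every unit is overpopulated by $\delta/N$, and
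\begin{equation}
\Lambda=\frac\delta N\sum_{k=1}^N\beta\epsilon_k\:.
\label{riem}
\end{equation}
This is an upper Riemann sum for $\int_q^{q+\delta}dp\,\partial_pK(p,q)=K(q+\delta,q)$, with an error of at most $\beta\epsilon_N\delta/N$. The rational number $q$ can be chosen arbitrarily close to the minimizer in Eq.~(\ref{L}). The register belongs to both classes (i) and (ii), so Eqs.~(\ref{R4}) and (\ref{Wmax}) cannot be improved in either.

The sum is elementary for $q=(1-\delta)/2$. Then $p_{N-k}=1-p_k$, so that $\sum_{k=0}^N\ln[p_k/(1-p_k)]=0$ and $\Lambda=2(1+1/N)\,\delta\artanh\delta$. The work becomes
\begin{equation}
-W=\eta\Delta\tanh\Big(\frac{N}{N+1}\,\frac x2\Big)\:.
\label{WN}
\end{equation}
For $N=1$ there is no shift, and the cycle is an adiabatic one with $\eta=1-\epsilon_1/\Delta$. It attains Eq.~(\ref{R1}) whenever $\tanh(x/4)$ is rational, and hence comes arbitrarily close for all $x$. Its optimal ratio of degeneracies is $(1-q)/q=e^{x/2}$. Already for $N=2$, the register outperforms every adiabatic engine with the same $\eta$, $\Delta$ and $T$. For $N\to\infty$ it delivers exactly twice the work (\ref{spin}) of the original spin engine, at every efficiency and temperature.

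{\it Conclusions.} We have bounded the work of a single-temperature engine without feedback in terms of its efficiency, its temperature and one spectral width, and have constructed engines that reach the bounds. The expectation of Ref.~\cite{yi} that finite speed does not help is correct in a precise sense. For mutually inverse strokes, an adiabatic engine is optimal among all working substances and bare measurements. For time-reversed strokes, the same holds to leading order at high efficiency. A second stroke that is adapted to the post-measurement state does better. As $x\to0$, the ratio of the unrestricted optimum to the adiabatic one tends to two, by Eqs.~(\ref{R1}), (\ref{R3}) and (\ref{WN}).

One case remains open beyond leading order. If $\rho$ does not commute with $H$ and the measurement lies outside the class (ii), we have proved Eq.~(\ref{R3}) but not the exact form (\ref{R4}). We do not know whether the latter can be violated there. Our analysis is restricted to average values and finite dimensions. As in Ref.~\cite{yi}, the efficiency refers to the energy received by the working substance, and does not include the cost of operating the measurement apparatus~\cite{latune}.

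\end{document}
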